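\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\bbbf{\mathbb F}
\def\bbbz{\mathbb Z}
\def\bbbq{\mathbb Q}
\def\cB{\mathcal B}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\def\is{\equiv}
\def\tr{\operatorname{Tr}}
\def\fr#1{\langle #1\rangle}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}
\title{Supercongruences of arbitrary length and arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study truncations at $z=\pm1$ of the hypergeometric series with $d$ parameters
$a$ and $d$ parameters $1$. For every $d\ge2$ the truncations of lengths
$m,mp,\ldots,mp^s$ satisfy a linear relation modulo $p^{s(s+1)}$ as long as
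$s\le d/2$, and from there on the exponent grows by $d$ at each step. The
coefficients are those of an explicit half of the Euler factor, and $p$ need not be
ordinary. We deduce the congruences modulo $p^{2s}$ conjectured by Beukers and
Delaygue, and we find supercongruences modulo $p^{5s}$ of every length $d\ge5$.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$ be an integer, $p$ an odd prime, $\epsilon=\pm1$ and
$\delta=(-1)^d\epsilon$. For $a\in\bbbz_p$ and $N\ge1$ we put
$$F_N=F_N(a)=\sum_{n=0}^{N-1}\left(\frac{(a)_n}{n!}\right)^d\epsilon^n
=\sum_{n=0}^{N-1}\delta^n\binom{-a}{n}^d,$$
where $(a)_n=a(a+1)\cdots(a+n-1)$. Take $a=1/2$ for a moment and suppose that $F_p$ is
a $p$-adic unit. Dwork \cite{Dwork} showed that there is a $p$-adic unit $f$, the
{\it unit root}, such that $F_{p^s}\is fF_{p^{s-1}}\pmod{p^s}$ for all $s\ge1$.
Beukers and Delaygue \cite[Thm 1.1]{BD} proved the supercongruence
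$$F_p\is f\pmod{p^2}\qquad\text{for }\epsilon=(-1)^{d(p-1)/2},$$
and conjectured that Dwork's congruence holds modulo $p^{2s}$ for both signs. In this
paper we show that their theorem is the first of a sequence of congruences modulo
$p^2,p^6,p^{12},\ldots$, none of which requires $F_p$ to be a unit.

Except in Theorem \ref{alla} and Section \ref{operator} we assume that $0<a<1$ and
that $h=(p-1)a$ is an integer. For $a=1/2$ this allows every odd prime. Unless stated
otherwise we also assume
\begin{equation}\label{sign}
\delta^h=1.
\end{equation}
This is automatic when $F_p$ is a unit, as one sees by replacing $t$ by $h-t$ in
$F_p\is\sum_{t=0}^h\delta^t\binom ht^d\pmod p$. For $\delta^h=-1$ see Remark
\ref{othersign}.

Let $\omega$ be the Teichm\"uller character of $\overline{\bbbf}_p^{\times}$ and
$\zeta_p\in\overline{\bbbq}_p$ a primitive $p$-th root of unity. For $q=p^k$ we have
the Gauss sums $G_q(\chi)=\sum_{u\in\bbbf_q^\times}\chi(u)\zeta_p^{\tr(u)}$. Put
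$\phi=\omega^{-a(q-1)}$ and
\begin{align*}
H_q&=\frac{(-1)^d}{1-q}\sum_{t=0}^{q-2}\delta^t
\left(\frac{G_q(\phi\omega^t)G_q(\omega^{-t})}{G_q(\phi)}\right)^d,\\
H_q^*&=\frac1{1+q}\sum_{t=0}^{q}\delta^t
\left(\frac{G_{q^2}(\omega^{-(t+a)(q-1)})}{G_q(\phi)}\right)^d.
\end{align*}
The first is the usual finite hypergeometric sum, the second is a non-split companion
of it. We define
$$Z(T)=\exp\Big(-\sum_{k\ge1}H_{p^k}\frac{T^k}k\Big),\qquad
V(T)=\exp\Big(-\sum_{k\ge1}\frac{H_{p^k}+H^*_{p^k}}2\,\frac{T^k}k\Big).$$
Let $c_1\le c_2\le\cdots$ be positive integers. We say that a polynomial
$\sum_iv_iT^i\in\bbbz_p[T]$ with $v_0=1$ {\it has exponents} $c_1,c_2,\ldots$ if for
all $m,s\ge1$
$$\sum_{i=0}^sv_iF_{mp^{s-i}}\is0\quad\text{and}\quad v_{s+1}\is0
\pmod{p^{c_1+\cdots+c_s}}.$$
Finally let $d'=d$ if $\epsilon=-1$ and $d'=d-1$ if $\epsilon=1$. Our main result is
the following.

\begin{theorem}\label{main}
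The series $V$ and $Z/V$ are polynomials in $\bbbz_p[T]$ of degrees at most
$\lceil d'/2\rceil$ and $\lfloor d'/2\rfloor$. Their coefficients are algebraic
integers, which lie in $\bbbz[\sqrt\delta]$ when $a=1/2$. The polynomial $V$ has
exponents $c_j=\min(2j,d)$.
\end{theorem}

From now on the $v_i$ are the coefficients of $V$. For $m=1$ the first congruences are
\begin{align*}
F_p&\is\tfrac12(H_p+H_p^*)\pmod{p^2}&&(d\ge2),\\
F_{p^2}+v_1F_p+v_2&\is0\pmod{p^6}&&(d\ge4),\\
F_{p^3}+v_1F_{p^2}+v_2F_p+v_3&\is0\pmod{p^{12}}&&(d\ge6).
\end{align*}

\begin{corollary}\label{unitroot}
Suppose that $F_p$ is a $p$-adic unit. Then exactly one reciprocal zero $f$ of $V$ is
a $p$-adic unit, and for all $m,s\ge1$
$$F_{mp^s}\is fF_{mp^{s-1}}\pmod{p^{2s}}.$$
\end{corollary}

The case $a=1/2$, $m=1$ proves Conjectures 1.2 and 1.5 of \cite{BD}. When $\epsilon=1$
more is true, and the gain depends on the number $e=d(1-a)$. If $e$ is an integer we
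put
$$\lambda=(-1)^{da}p^{e-1}\Gamma_p(a)^{-d},$$
where $\Gamma_p$ is Morita's $p$-adic gamma function.

\begin{theorem}\label{deep}
Let $\epsilon=1$.
\begin{itemize}
\item[(i)] If $d\ge3$ and $a>1-3/d$, then $V$ has exponents $3,3,3,\ldots$.
\item[(ii)] If $d\ge5$ and $a=1-3/d$, then $V/(1-\lambda T)$ is a polynomial with
exponents $5,5,5,\ldots$.
\end{itemize}
The congruence of Corollary \ref{unitroot} holds modulo $p^{3s}$ in case {\rm(i)} and
modulo $p^{5s}$ in case {\rm(ii)}.
\end{theorem}

So there are supercongruences modulo $p^5$ of arbitrary length. For every $d\ge5$ and
every prime $p\is1\pmod d$ we have
$$\sum_{n=0}^{p-1}\left(\frac{(1-3/d)_n}{n!}\right)^d\is
\tfrac12(H_p+H_p^*)-\lambda\pmod{p^5}.$$
For $a=1/2$ the theorem gives all cases $\epsilon=1$ of \cite[Conj.~1.3]{BD}. If $p$ is
not too small, the later exponents improve as well.

\begin{theorem}\label{refined}
Let $\epsilon=1$ and $p>nd$, where $n$ is the denominator of $e$. Then $V$ has
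exponents
$$c_j=\begin{cases}\min(2j,d)&\text{if }2j+1\le e,\\
\min(2j+1,d)&\text{if }2j+1>e.\end{cases}$$
If $e\ge3$ is an odd integer, then $V/(1-\lambda T)$ is a polynomial which has the same
exponents with the term $c_{(e-1)/2}$ omitted.
\end{theorem}

Corollary \ref{unitroot} survives for every $a\in\bbbz_p$, rational or not. Let
$a'\in\bbbz_p$ be determined by $pa'-a\in\{0,\ldots,p-1\}$ and let $a^{(i)}$ be the
$i$-th iterate of this operation.

\begin{theorem}\label{alla}
Let $a\in\bbbz_p$ and suppose that $F_p(a^{(i)})$ is a $p$-adic unit for all $i\ge0$.
Then there is a unit $f$ such that
$F_{mp^s}(a)\is fF_{mp^{s-1}}(a')\pmod{p^{2s}}$ for all $m,s\ge1$.
\end{theorem}

In Section \ref{sharp} we show that for every $p$ and $s$ the exponent $s(s+1)$ in
Theorem \ref{main} is attained for infinitely many $d$. We also show that the exponent
$2s$ in Corollary \ref{unitroot} cannot be raised, and that Theorem \ref{refined} is
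false without a condition on $p$. We do not prove optimality for each individual $d$.

Many congruences with $m=s=1$ are known. For $a=1/2$ and $\epsilon=1$ the sum $F_p$ was
determined modulo $p^2$ by Mortenson \cite{Mor} when $d=2$, and modulo $p^3$ by Long and
Ramakrishna \cite{LR} when $d=3$, by Kilbourn \cite{Kil} when $d=4$, and by Osburn,
Straub and Zudilin \cite{OSZ} when $d=6$. For $a=1-1/d$ Wang and Pan \cite{WP}
determined $F_p$ modulo $p^3$, as conjectured in \cite{DFLST}. The congruence modulo
$p^5$ for $d=5$, $a=2/5$ also goes back to \cite{DFLST}, see \cite{PTW}. The one case of
\cite[Conj.~1.3]{BD} that we do not treat is $d=3$, $\epsilon=-1$. It comes from
complex multiplication, and Sun and Ye \cite[Thm 1.4]{SY} have evaluated that sum
modulo $p^3$.

For general $s$, Roberts and Rodriguez Villegas \cite{RRV1} conjectured that the depth
of unit root congruences is a gap in the Hodge numbers of a submotive. The closest
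result to Corollary \ref{unitroot} that we know is due to Pineda Montoya \cite{PM}, who
proved a conjecture of Beukers and Vlasenko \cite{BV}. For $a=1/2$ it gives Dwork's
congruence modulo $p^{2s}$ as a congruence of power series, with $z^p$ replaced by the
excellent Frobenius lift. It can be specialized at points where two Hasse--Witt
polynomials are units.

Our proofs use an operator $U$ on $p$-adic analytic functions of the summation index,
which sums over the last base $p$ digit. For $d=3$, $a=1/2$, $\epsilon=1$ this operator,
its relation with a difference operator, and the computation of its traces by the
Gross--Koblitz formula appear in work of Zheng \cite{Zheng}. The idea that the symmetry
$z\to1/z$ is responsible for supercongruences is taken from \cite{BD} and \cite{RRV1}.
On the summation index it acts by $x\mapsto-a-x$. We average over two systems of digits
to obtain an operator that commutes with this reflection exactly, and then apply
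Cramer's rule to its restriction to even functions.

\section{The underlying operator}\label{operator}
In this section $a\in\bbbz_p$ is arbitrary and $h=pa'-a$. Let $\cO$ be the ring of
series in $\bbbz_p[[x]]$ whose coefficients tend to $0$, and let $\cB=\cO[1/p]$ with the
Gauss norm. We write
$$X=px,\qquad\Lambda=\bbbz_p[[X]]\subset\cO,$$
so that $\Lambda/p\Lambda=\bbbf_p[[X]]$. The ring $\Lambda$ is compact in $\cB$ and
stable under $x\mapsto\pm x+c$ for $c\in\bbbz_p$. An element of $\cB$ is determined by
its values at the integers $n\ge0$. Hence a sequence in $\Lambda$ that converges
pointwise on $\bbbz_p$ converges in $\cB$ to an element of $\Lambda$.

Recall that $\Gamma_p(0)=1$ and that $\Gamma_p(y+1)/\Gamma_p(y)$ equals $-y$ if $y$ is a
unit and $-1$ otherwise. Moreover $\Gamma_p(1+y)\Gamma_p(-y)=(-1)^{t+1}$ if
$y\is t\pmod p$ with $0\le t<p$. Define
$$\beta(y)=\frac{\Gamma_p(a+y)\Gamma_p(-y)}{\Gamma_p(a)},\qquad
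\kappa_t(x)=\beta(px+t)\cdot\begin{cases}-px&\text{if }h-p<t<0,\\
1&\text{if }0\le t\le h,\\ p(x+a')&\text{if }h<t<p.\end{cases}$$

\begin{lemma}\label{kernel}
Let $h-p<t<p$ and $R(y)=(y+1)(y+2)\cdots(y+p-1-h)$.
\begin{itemize}
\item[(i)] $\binom{-a}{pn+t}=\binom{-a'}n\kappa_t(n)$ for all integers $n\ge0$.
\item[(ii)] $\kappa_{h-t}(-a'-x)=\kappa_t(x)$.
\item[(iii)] $\kappa_t\in\Lambda$, and $\kappa_t\in X\Lambda$ if $t<0$. If $t\ge0$, then
$$(-1)^t\kappa_t\is(1-X^{p-1})^{a'-1}R(X+t)/R(0)\pmod{p\Lambda}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\ge0$ and $N=pn+t$. The factors of $(a)_N$ prime to $p$ have product
$(-1)^N\Gamma_p(a+N)/\Gamma_p(a)$. The other factors are $p(a'+l)$ for $0\le l<n$, and
also $p(a'+n)$ if $t>h$. Since $N!=(-1)^{N+1}\Gamma_p(N+1)p^nn!$, the reflection formula
gives (i). For $t<0$ both sides of (i) vanish when $n=0$. When $n\ge1$ we use the case
$(n-1,t+p)$ and $-n\binom{-a'}n=(n-1+a')\binom{-a'}{n-1}$.

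The substitution $(x,t)\mapsto(-a'-x,h-t)$ sends $y=px+t$ to $-a-y$. It fixes
$\beta(y)$ and interchanges $-px$ and $p(x+a')$. This gives (ii).

Let $t\ge0$ again, and let $b=p-h+pc$ with an integer $c\ge0$. Then
$$\frac{\Gamma_p(y+b)}{\Gamma_p(y+1)}=(-1)^{b-1}\prod_{0<j<b,\ p\nmid t+j}(X+t+j)$$
lies in $\Lambda$. Modulo $p\Lambda$ it equals $(-1)^h(1-X^{p-1})^cR(X+t)$, divided by
$X$ if $t>h$. Let $c$ tend $p$-adically to $a'-1$, so that $b\to a$. By the reflection
formula we get $\beta(px+t)\in\Lambda$, and we get the congruence in (iii) up to a
constant independent of $t$. The constant is fixed by $\kappa_0(0)=1$. For $t<0$ note
that $\beta(px+t)=\beta(p(x-1)+t+p)\in\Lambda$.
\end{proof}

For $g\in\cB$ we put
$$A_n=\delta^n\binom{-a}n^d,\qquad S_N(g)=\sum_{n=0}^{N-1}A_ng(n),\qquad
\iota g(x)=g(-a-x).$$
Thus $F_N=S_N(1)$. Let $\cO^+$ and $\cB^+$ be the parts fixed by $\iota$. They consist
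of the even series in $x+a/2$, and the powers of $w=x(x+a)$ form an orthonormal basis
of $\cB^+$. We write $A'_n,S'_N,\iota',w'$ for the same objects with $a'$ instead of
$a$. Define
$$Ug=\sum_{t=0}^{p-1}\delta^t\kappa_t(x)^dg(px+t),\qquad
U^-g=\sum_{t=h-p+1}^{h}\delta^t\kappa_t(x)^dg(px+t),$$
and $W=(U+U^-)/2$. All three operators map $\cO$ into $\Lambda$. The operator
$$Cg=x^{-d}\sum_{h-p<t<0}\delta^t\kappa_t(x)^dg(px+t)$$
maps $\cO$ into $p^d\Lambda$.

\begin{lemma}\label{transfer}
For $g\in\cO$ and $N\ge1$ we have
$$S_{pN}(g)=S'_N(Ug)=S'_N(U^-g)+N^dA'_N\,(Cg)(N).$$
In particular $S_{pN}(g)\is S'_N(Wg)\pmod{(pN)^d\bbbz_p}$. Furthermore
$\iota'U\iota=\delta^hU^-$. If $\delta^h=1$, then $W\iota=\iota'W$ and
$W\cO^+\subset\bbbz_p[[p^2w']]$.
\end{lemma}

\begin{proof}
By Lemma \ref{kernel}(i) we have $A_{pn+t}=A'_n\delta^t\kappa_t(n)^d$. So $S'_N(Ug)$ is
the sum of $A_ng(n)$ over $0\le n<pN$, while in $S'_N(U^-g)$ the indices $pN+t$ with
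$h-p<t<0$ are missing. The formula for $\iota'U\iota$ follows from Lemma
\ref{kernel}(ii). Finally, the part of $\Lambda$ fixed by $\iota'$ is
$\bbbz_p[[p^2(x+a'/2)^2]]=\bbbz_p[[p^2w']]$.
\end{proof}

This already suffices for the congruences modulo $p^{2s}$.

\begin{proof}[Proof of Theorem \ref{alla}]
Let $\cO_j^+$ and $S^{(j)}_N$ belong to $a^{(j)}$, and let $W_j$ be the operator $W$ for
$a^{(j-1)}$. As in the introduction, the unit hypothesis implies (\ref{sign}) for each
$a^{(j)}$. By Lemma \ref{transfer}, $W_j$ maps $\cO_{j-1}^+$ into $\bbbz_p+p^2\cO_j^+$,
and $(W_j1)(0)\is F_p(a^{(j-1)})\pmod p$ is a unit. Hence
$$g_j=W_j\cdots W_2W_11\quad\text{and}\quad\tilde g_j=W_j\cdots W_21\qquad(\tilde g_1=1)$$
lie in $\bbbz_p^\times+p^2\cO^+_j$. So there is a unit $f_1$ with
$g_1-f_1\tilde g_1\in p^2\cO_1^+$. If $g_j-f_j\tilde g_j\in p^{2j}\cO_j^+$, then
$g_{j+1}-f_j\tilde g_{j+1}\in p^{2j}\bbbz_p+p^{2j+2}\cO^+_{j+1}$. We can therefore
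choose $f_{j+1}\is f_j\pmod{p^{2j}}$ such that
$g_{j+1}-f_{j+1}\tilde g_{j+1}\in p^{2j+2}\cO^+_{j+1}$. Put $f=\lim f_j$ and
$r_j=g_j-f\tilde g_j$. Then $r_j\in p^{2j}\cO_j^+$ and $r_{j+1}=W_{j+1}r_j$. Since
$2j+d(s-j)\ge2s$ for $0\le j\le s$, Lemma \ref{transfer} gives
$$F_{mp^s}(a)-fF_{mp^{s-1}}(a')\is S^{(1)}_{mp^{s-1}}(r_1)\is\cdots
\is S^{(s)}_m(r_s)\is0\pmod{p^{2s}}.$$
This is our assertion.
\end{proof}

\section{Finite hypergeometric sums}\label{sums}
From now on $0<a<1$ and $h=(p-1)a$ is an integer, so that $a'=a$. Condition
(\ref{sign}) is not used in this section. Define
\begin{align*}
Dg&=\epsilon(x+a)^dg(x+1)-x^dg(x),\\
\Psi g&=p^d\kappa_0(x)^dg(px),\qquad\qquad\jmath g=-\delta g(1-a-x).
\end{align*}
By telescoping, $S_N(Dg)=N^dA_Ng(N)$. No $A_n$ vanishes, so an element of $\cB$ is
determined by its images under all $S_N$. Lemma \ref{transfer} thus gives the first two
of the relations
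\begin{equation}\label{relations}
UD=D\Psi,\qquad U-U^-=DC,\qquad\iota D=D\jmath,
\end{equation}
and the third follows by direct substitution.

Let $\cP$ be the space of polynomials over $\bbbq_p$ of degree $<d'$. The polynomial
$Dx^j\in\bbbz_p[x]$ has degree $d'+j$. Its leading coefficient is $-2$ if $\epsilon=-1$
and $da+j$ if $\epsilon=1$. So every polynomial $g$ can be written uniquely as
$g=\pi g+DIg$ with $\pi g\in\cP$ and a polynomial $Ig$. The denominators of $\pi x^n$
and $Ix^n$ divide $(da)_n$, whose $p$-adic order is at most $n/(p-1)+O(\log n)$. As
$p\ge3$, both $\pi X^n$ and $IX^n$ tend to $0$. Hence $\pi$ and $I$ extend to linear maps
from $\Lambda[1/p]$ to $\cP$ and $\cB$ which are continuous on $\Lambda$. By continuity,
$$\pi+DI=1,\qquad\pi D=0,\qquad ID=1,\qquad\pi\iota=\iota\pi
\qquad\text{on }\Lambda[1/p].$$

A linear operator $L$ on $\cB$ with $L\cO\subset\Lambda$ is completely continuous. By
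Serre \cite{Serre} it has a trace and a Fredholm determinant
$\det(1-TL)=\exp(-\sum_k\tr(L^k)T^k/k)$. Both can be computed in any orthonormal basis
for any equivalent norm. Also $\tr(L_1L_2)=\tr(L_2L_1)$ if one factor is continuous and
the other completely continuous. We write $[L]$ for the endomorphism $\pi L$ of $\cP$.

\begin{lemma}\label{trace}
Suppose that $L$ and $L'$ map $\cO$ into $\Lambda$ and that $LD=DL'$. Then
$\pi L=[L]\pi$ on $\Lambda[1/p]$, and $\tr[L]=\tr L-\tr L'$.
\end{lemma}

\begin{proof}
The first statement follows from $\pi LDI=\pi DL'I=0$. For the second, write
$L=\pi L+DIL$. The operator $IL$ is completely continuous because $I\Lambda$ is compact.
Hence $\tr(DIL)=\tr(ILD)=\tr(IDL')=\tr L'$.
\end{proof}

To compute traces we express $\kappa_t$ in terms of fractional parts $\fr{\cdot}$. Let
$J$ be the set of $p$-integral rational numbers in the open interval $(-1,1-a)$. For
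$x\in J$ put
$$\hat\beta(x)=\frac{\Gamma_p(\fr{a+x})\Gamma_p(\fr{-x})}{\Gamma_p(a)},\qquad
\nu(x)=\begin{cases}-a-x&\text{if }x<-a,\\1&\text{if }-a\le x\le0,\\
x&\text{if }x>0,\end{cases}$$
and $\theta(x)=\fr{a+x}+\fr{-x}-a$. Then $\theta(x)=0$ if $-a\le x\le0$, and
$\theta(x)=1$ otherwise. Note that $\nu(-a-x)=\nu(x)$.

\begin{lemma}\label{cocycle}
Let $y=px+t\in J$ with $x\in\bbbz_p$ and $0\le t<p$. Then $x\in J$ and
$$\kappa_t(x)=(-p)^{\theta(x)}\hat\beta(y)\,\nu(x)/\nu(y).$$
\end{lemma}

\begin{proof}
Clearly $x=(y-t)/p\in J$. Suppose that $p$ divides $\nu(y)$. This means that $y<-a$ and
$t=h$, or that $y>0$ and $t=0$. Then $\theta(x)=1$, $\nu(y)=p\nu(x)$ and
$\hat\beta(y)=-\beta(y)$, so both sides equal $\beta(y)$. In all other cases
$\hat\beta(y)=\nu(y)\beta(y)$ and $x\le0$. From $p(x+a)=(y+a)+(h-t)$ and $-1<y+a<1$ we
see that now $x<-a$ if and only if $t>h$. So $(-p)^{\theta(x)}\nu(x)$ equals $p(x+a)$ if
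$t>h$, and $1$ otherwise.
\end{proof}

\begin{proposition}\label{traces}
For $q=p^k$ we have $\tr([U]^k)=H_q$ and $\tr([U]^k\iota)=H_q^*$.
\end{proposition}

\begin{proof}
By (\ref{relations}) and Lemma \ref{trace} the two traces are $\tr U^k-\tr\Psi^k$ and
$\tr(U^k\iota)-\tr(\Psi^k\jmath)$. For $t=\sum_{i<k}t_ip^i$ with digits $t_i$ put $x_k=x$
and $x_i=px_{i+1}+t_i$, so that $x_0=qx+t$. With
$K_t(x)=\prod_{i<k}\kappa_{t_i}(x_{i+1})$ we have
$$U^kg=\sum_{t=0}^{q-1}\delta^tK_t(x)^dg(qx+t),\qquad\Psi^kg=q^dK_0(x)^dg(qx).$$
An operator $g\mapsto K(x)g(\pm qx+c)$ has trace $K(x_*)/(1\mp q)$, where $x_*$ is the
fixed point of $x\mapsto\pm qx+c$. Indeed, it is triangular in the basis $(x-x_*)^j$.

Suppose that $x_0\in J$ and that $x_0$ is congruent to $x$ or to $-a-x$ modulo $\bbbz$.
Then $\hat\beta(x_0)=\hat\beta(x_k)$. Modulo $\bbbz$ we have $x_{k-i}\is p^ix$ and
$p^ia\is a$. So Lemma \ref{cocycle} gives $K_t(x)=\Pi(-x)\nu(x)/\nu(x_0)$, where
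$$\Pi(u)=\prod_{i=0}^{k-1}(-p)^{\fr{p^iu}+\fr{p^i(a-u)}-a}\,
\frac{\Gamma_p(\fr{p^iu})\Gamma_p(\fr{p^i(a-u)})}{\Gamma_p(a)}.$$
The Gross--Koblitz formula \cite{GK} states that for $(q-1)u\in\bbbz$
$$G_q(\omega^{-(q-1)u})=-\varpi^{(p-1)\sum_{i<k}\fr{p^iu}}\prod_{i<k}\Gamma_p(\fr{p^iu}),$$
where $\varpi$ is the root of $\varpi^{p-1}=-p$ that corresponds to $\zeta_p$. It yields
$$\Pi\Big(\frac t{q-1}\Big)=-\frac{G_q(\phi\omega^t)G_q(\omega^{-t})}{G_q(\phi)},\qquad
\Pi\Big(\frac{t+a}{q+1}\Big)=\frac{G_{q^2}(\omega^{-(t+a)(q-1)})}{G_q(\phi)}.$$
In the second formula we used that $a-u\is qu$ modulo $\bbbz$ for $u=(t+a)/(q+1)$.

The fixed points for $U^k$ are $x=x_0=-t/(q-1)$. Those with $t\le q-2$ lie in $J$ and
contribute $H_q$. Since $\kappa_{p-1}(-1)=p$, the term $t=q-1$ contributes $q^d/(1-q)$,
which equals $\tr\Psi^k$. This proves the first assertion.

The fixed points for $U^k\iota$ are $x=-(t+a)/(q+1)$, with $x_0=-a-x\in J$. They
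contribute the terms $0\le t\le q-1$ of $H_q^*$. The fixed point for $\Psi^k\jmath$ is
$x=(1-a)/(q+1)$, with $x_0=qx=1-a-x\in J$ and $\nu(x)/\nu(x_0)=1/q$. Hence
$$-\tr(\Psi^k\jmath)=\frac\delta{1+q}\,\Pi\Big(\frac{a-1}{q+1}\Big)^d.$$
As $\Pi$ has period $1$, this is the term $t=q$ of $H_q^*$.
\end{proof}

\section{Proofs}\label{proofs}
We now assume (\ref{sign}). By (\ref{relations}) we have $[U]=[U^-]=[W]$, so $[U]$
commutes with $\iota$. Let $\cP^\pm$ be the eigenspaces of $\iota$ in $\cP$. Their
dimensions are $\lceil d'/2\rceil$ and $\lfloor d'/2\rfloor$, and Proposition
\ref{traces} shows that
\begin{equation}\label{Vdet}
V=\det(1-T[U]\mid\cP^+),\qquad Z/V=\det(1-T[U]\mid\cP^-).
\end{equation}
We have $WD=D\Phi$, where $\Phi=(\Psi+\jmath\Psi\jmath)/2$ commutes with the involution
$\jmath$ and maps $\cO$ into $p^d\Lambda$. Apply Lemma \ref{trace} to
$L=W^k(1+\iota)/2$ and $L'=\Phi^k(1+\jmath)/2$ for all $k\ge1$. We obtain
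\begin{equation}\label{PVQ}
P(T):=\det(1-TW\mid\cB^+)=V(T)Q(T),\qquad Q\in1+p^dT\,\bbbz_p[[p^dT]],
\end{equation}
where $Q$ is the Fredholm determinant of $\Phi(1+\jmath)/2$.

For a given $m\ge1$ define linear forms on $\cB$ by
$$\ell_0=S_m,\qquad\ell_j(g)=S_{mp^j}(g)-S_{mp^{j-1}}(Wg)\quad(j\ge1).$$
Lemma \ref{transfer} and telescoping give
\begin{equation}\label{telescope}
\ell_j(\cO)\subset p^{dj}\bbbz_p,\qquad F_{mp^s}=\sum_{j=0}^s\ell_j(W^{s-j}1).
\end{equation}

\begin{lemma}\label{cramer}
Let $0=c_0<c_1\le c_2\le\cdots\le b\le d$ be integers. Let $w_0=1,w_1,w_2,\ldots$ be an
orthonormal basis of $\cB^+$ for a norm equivalent to the Gauss norm. Suppose that, for
all $i,j$ and $m$, the coefficient of $w_i$ in $Ww_j$ lies in $p^{c_i}\bbbz_p$ and
$\ell_j(w_i)\in p^{bj}\bbbz_p$. Then $V$ has exponents $c_1,c_2,\ldots$.
\end{lemma}

\begin{proof}
Let $\cM$ be the set of series $\sum_{s\ge0}n_sT^s$ with
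$n_s\in p^{c_1+\cdots+c_s}\bbbz_p$. It contains $1$, and it is a module over
$\bbbz_p[[p^bT]]$ because $c_i\le b$. By Cramer's rule the series
$$N_j(T)=P(T)\sum_{s\ge0}\ell_j(W^s1)T^s$$
is the determinant of the matrix of $1-TW$ with row $0$ replaced by
$(\ell_j(w_i))_{i\ge0}$. Modulo any power of $p$ the matrix of $W$ has only finitely
many nonzero rows, so this follows from the rule for finite matrices. Every term in the
coefficient of $T^s$ of this determinant contains one factor $\ell_j(w_i)$ and entries
of $W$ from $s$ distinct rows of index $\ge1$. Hence $N_j\in p^{bj}\cM$. By (\ref{PVQ})
and (\ref{telescope}),
\begin{equation}\label{generating}
V(T)\sum_{s\ge0}F_{mp^s}T^s=Q(T)^{-1}\sum_{j\ge0}T^jN_j(T)\in\cM.
\end{equation}
Likewise every term in the coefficient of $T^{s+1}$ of $P$ contains entries from $s+1$
distinct rows. So $P\in1+T\cM$, and then also $V=P/Q\in1+T\cM$.
\end{proof}

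By Lemma \ref{transfer} we can write
\begin{equation}\label{matrix}
Ww^j=\sum_{i\ge0}p^{2i}M_{ij}w^i\is\sum_{i\ge0}M_{ij}X^{2i}\pmod{p\Lambda},
\qquad M_{ij}\in\bbbz_p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The exponents follow from Lemma \ref{cramer} with $w_j=w^j$ and $b=d$. By (\ref{Vdet}),
$V$ and $Z/V$ are polynomials over $\bbbq_p$ with the stated bounds on the degrees.

The quotient of Gauss sums in $H_q$ is the Jacobi sum
$\sum_{u\ne0,1}\phi(u)\omega^t(u/(1-u))$. Summation over $t$ gives
$$H_q=(-1)^{d-1}\sum\phi(u_1\cdots u_d),$$
where the sum is over all $u_i\in\bbbf_q\setminus\{0,1\}$ with
$\prod u_i=\delta\prod(1-u_i)$. Here $\phi$ is $\omega^{-h}$ composed with the norm to
$\bbbf_p$. Grouping the points into Frobenius orbits, we see that $Z$ or $1/Z$ is a
product of factors $1-\zeta T^n$ with roots of unity $\zeta$. Hence the coefficients of
$Z$ are algebraic integers. So are its reciprocal zeros, and so are the coefficients of
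$V$ and $Z/V$.

The character $\chi=\omega^{-(t+a)(q-1)}$ of $\bbbf_{q^2}^\times$ restricts to the
nontrivial character $\phi$ of $\bbbf_q^\times$. Sorting the terms of its Gauss sum by
the value of $u+u^q$ gives $G_{q^2}(\chi)=G_q(\phi)\sum_{u+u^q=1}\chi(u)$. Therefore
$$H_q^*=\sum\omega(u_1\cdots u_d)^{-a(q-1)},$$
where the sum is over all $u_i\in\bbbf_{q^2}$ with $u_i+u_i^q=1$ and
$(u_1\cdots u_d)^{q-1}=\delta$. When $a=1/2$ each term is $\pm\sqrt\delta$, and
$H_q\in\bbbz$. So $V$ and $Z/V$ have coefficients in $\bbbq(\sqrt\delta)$, hence in
$\bbbz[\sqrt\delta]$.
\end{proof}

Corollary \ref{unitroot} is the case $c=2$ of the next lemma.

\begin{lemma}\label{hensel}
Suppose that $F_p$ is a unit and that the polynomial $B$ has exponents
$c=c_1\le c_2\le\cdots$. Then exactly one reciprocal zero $f$ of $B$ is a unit, and
$F_{mp^s}\is fF_{mp^{s-1}}\pmod{p^{cs}}$ for all $m,s\ge1$.
\end{lemma}

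\begin{proof}
Write $B=\sum b_jT^j$. Since $B\is1-F_pT\pmod p$, Hensel's lemma gives $B=(1-fT)B_1$ with
$f\in\bbbz_p^\times$. The coefficient of $T^k$ in $B_1$ is
$-\sum_{j>k}b_jf^{k-j}\in p^{ck}\bbbz_p$. So $B_1$ is a unit of the ring
$\bbbz_p[[p^cT]]$. This ring contains $B\sum_sF_{mp^s}T^s$, and therefore it contains
$(1-fT)\sum_sF_{mp^s}T^s$.
\end{proof}

\begin{remark}\label{othersign}
Suppose that $\delta^h=-1$. Then $[U]$ anticommutes with $\iota$, so $Z=\det(1-T[U])$ is
a polynomial in $T^2$. The proofs of (\ref{PVQ}) and Lemma \ref{cramer} apply to $U$ and
$\Psi$ on the whole of $\cB$, with the basis $x^j$ and with $\ell_j=0$ for $j\ge1$. They
show that $Z$ has exponents $\min(j,d)$. For example,
$F_{p^2}\is\frac12H_{p^2}\pmod{p^3}$.
\end{remark}

\section{The point $z=1$}
In this section $\epsilon=1$, so $\delta^t\kappa_t^d=((-1)^t\kappa_t)^d$. Let
$g\in\bbbz_p[w]$. We have $Wg=\frac12(1+\iota)Ug$, and $\iota$ acts on $\bbbf_p[[X]]$ by
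$X\mapsto-X$. By Lemma \ref{kernel}(iii), $Wg$ is modulo $p\Lambda$ the even part of
\begin{equation}\label{modp}
R(0)^{-d}(1-X^{p-1})^{-e}\sum_{t\in\bbbf_p}(R^dg)(X+t).
\end{equation}
Such sums can be evaluated by
\begin{equation}\label{powersum}
\sum_{t\in\bbbf_p}(y+t)^n=-\sum_{k\ge1}\binom n{k(p-1)}y^{n-k(p-1)}.
\end{equation}

\begin{lemma}\label{extra}
If $2i<p-1$ and $(p-1)(2i+1-e)>2(j-i)$, then $p$ divides $M_{ij}$.
\end{lemma}

\begin{proof}
Take $g=w^j$. The sum in (\ref{modp}) is invariant under $X\mapsto X+1$, so it has the
form $\sum_l\gamma_l(X^p-X)^l$. Since $R^d$ has degree $(p-1)e$, the degree of the sum
is at most $(p-1)(e-1)+2j$ by (\ref{powersum}). By assumption this is less than $2ip$,
so $\gamma_{2i}=0$. As $2i<p-1$, the coefficient of $X^{2i}$ in (\ref{modp}) is
$R(0)^{-d}\gamma_{2i}=0$.
\end{proof}

The number $\lambda$ comes from a residue at infinity.

\begin{lemma}\label{residue}
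Suppose that $e$ is an integer. There is a continuous linear form $\tau$ on $\cB$ such
that $\tau U=\lambda\tau$, $\tau D=0$, $\tau(x^{e-1})=1$ and $\tau(x^j)=0$ for $j<e-1$.
\end{lemma}

\begin{proof}
For $b\in\bbbz$ let $r_b(x)=\Gamma(x+b)/\Gamma(x+1)$. This is a rational function of
degree $b-1$ whose zeros and poles are integers. Let $y=px+t$ with $0\le t<p$. We
separate the linear factors divisible by $p$, as in Lemma \ref{kernel}, and find
$$r_{pb-h}(y)=(-1)^{b+h+t}p^{b-1}r_b(x)\,u_{b,t}(x).$$
Here $u_{b,t}$ equals $\Gamma_p(y+pb-h)\Gamma_p(-y)$, multiplied by $p(x+b)$ if $t>h$.
The formula holds for negative $b$ too, because both sides acquire the same factor under
$b\mapsto b+1$. The function $u_{b,t}$ lies in $\Lambda$, since up to sign and the factor
$p(x+b)$ it is a product of units $(y+j)^{\pm1}$ of $\Lambda$. It tends to
$\Gamma_p(a)\kappa_t$ when $b$ tends $p$-adically to $a$.

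Let $\mathbf b=(b_1,\ldots,b_d)\in\bbbz^d$ have sum $da$. Then
$\rho_{\mathbf b}=\prod_ir_{b_i}$ has degree $-e$. Define a continuous linear form on
$\cB$ by
$$\tau_{\mathbf b}(g)=\sum_{n\in\bbbz}\operatorname{Res}_{x=n}\rho_{\mathbf b}(x)g(x).$$
Then $\tau_{\mathbf b}(x^j)$ is the coefficient of $1/x$ in the expansion of
$x^j\rho_{\mathbf b}$ at infinity. It is an integer, equal to $0$ for $j<e-1$ and to $1$
for $j=e-1$. It is also a polynomial function of $\mathbf b$, because the coefficients
of $\log(x^{1-b}r_b(x))$ as a series in $1/x$ are given by power sums, which are
polynomials in $b$. Let $\mathbf b$ tend $p$-adically to $(a,\ldots,a)$ with its sum
fixed. The forms $\tau_{\mathbf b}$ have norm $1$ and converge on polynomials, so they
converge pointwise to a continuous form $\tau$.

The vector $\tilde{\mathbf b}=(pb_i-h)_i$ has the same sum and the same limit as
$\mathbf b$. Sort the poles of $\rho_{\tilde{\mathbf b}}$ by their class $t$ modulo $p$.
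Since $dh=(p-1)da$ is even, we get
$$\tau_{\tilde{\mathbf b}}(g)=(-1)^{da}p^{1-e}\,\tau_{\mathbf b}
\Big(\sum_{t=0}^{p-1}(-1)^{dt}g(px+t)\prod_iu_{b_i,t}(x)\Big).$$
In the limit this reads $\tau(g)=\lambda^{-1}\tau(Ug)$. Finally,
$\lambda^k\tau(Dg)=\tau(D\Psi^kg)=O(p^{dk})$ for all $k$. Since $e-1<d$, it follows that
$\tau(Dg)=0$.
\end{proof}

\begin{lemma}\label{remove}
Let $e=2k+1\ge3$ be an odd integer. Suppose that $V$ has exponents $c_1,c_2,\ldots$ with
$c_k=2k$. Then $V/(1-\lambda T)$ is a polynomial which has the same exponents with $c_k$
omitted.
\end{lemma}

\begin{proof}
On $\cP^+$ we have $\tau[U]=\lambda\tau$, $\tau(w^k)=1$ and $\tau(1)=0$. So
$\cP^+\cap\ker\tau$ is stable under $[U]$ and contains $1$. The determinant of $1-T[U]$
on this space is $V/(1-\lambda T)=\sum v_i^\flat T^i$. Let $r$ be its dimension. By
Cayley--Hamilton, $\pi$ annihilates $\sum_iv_i^\flat U^{r-i}1$, so this function equals
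$Dg$ for some $g\in\cB$. We apply $S_N$ with $N=mp^{s-r}$ and obtain for $s\ge r$
$$n_s^\flat:=\sum_{i\le s}v_i^\flat F_{mp^{s-i}}=N^dA_Ng(N)=O(p^{ds}).$$
Hence $n_s^\flat\lambda^{-s}\to0$. The numbers $n_s=\sum_{i\le s}v_iF_{mp^{s-i}}$ satisfy
$n_s=n_s^\flat-\lambda n^\flat_{s-1}$, so
$$n_s^\flat=\sum_{j\le s}n_j\lambda^{s-j}=-\sum_{j>s}n_j\lambda^{s-j}.$$
The order of $\lambda$ is $c_k$. For $s<k$ the first sum has order at least
$c_1+\cdots+c_s$. For $s\ge k$ the second has order at least $c_1+\cdots+c_{s+1}-c_k$.
The same two estimates apply to
$v_{s+1}^\flat=\sum_{j\le s+1}v_j\lambda^{s+1-j}=-\sum_{j>s+1}v_j\lambda^{s+1-j}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{deep} and \ref{refined}]
Put $b=d$ for Theorem \ref{refined}, $b=3$ for Theorem \ref{deep}(i), where $e<3$, and
$b=5$ for Theorem \ref{deep}(ii), where $e=3$. For $i\ge1$ let $c_i=\min(2i,b)$ if
$2i+1\le e$ and $c_i=\min(2i+1,b)$ otherwise. By Lemmas \ref{remove} and \ref{hensel} it
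suffices to show that $V$ has these exponents.

Suppose first that $p>b$. We claim that $p$ divides $M_{ij}$ whenever $i\ge1$,
$e-1<2i<b$ and $2j\le b$. We certainly have $2i<p-1$. In Theorem \ref{refined} we have
$(p-1)(2i+1-e)\ge(p-1)/n\ge d>2(j-i)$. In Theorem \ref{deep} we have $2i=b-1$, so
$j\le i$. In both cases the claim follows from Lemma \ref{extra}. Now take $w_j=w^j$ if
$2j\le b$ and $w_j=pw^j$ if $2j>b$. In this basis the rows of $W$ with $i\ge1$ and
$e-1<2i<b$ are divisible by $p^{2i+1}$. The rows with $2i>b$ are divisible by
$p^{2i-1}$, hence by $p^b$, and the remaining rows by $p^{2i}$. So Lemma \ref{cramer}
applies.

The case $p\le b$ occurs only in Theorem \ref{deep}. In view of (\ref{sign}) there are
four possibilities. We list them together with a monic polynomial $g\in\bbbz_p[w]$ of
degree $k=(b-1)/2$ in $w$, written in terms of $y=x+a/2$.
$$\begin{array}{c|c|c|c|c|c}
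p&a&d&b&g&R^dg\bmod p\\ \hline
3&1/2&4&3&y^2-1&y^6-y^4\\
3&1/2&6&5&y^4-1&y^{10}-y^6\\
5&1/2&6&5&y^4-y^2&y^{16}-y^{12}+y^6-y^2\\
5&3/4&12&5&y^4-1&y^{16}-y^{12}
\end{array}$$
For $p=3$ the sum (\ref{powersum}) equals $-1$ when $n=4,6,10$. For $p=5$ it equals $-1$
when $n=12,16$ and $0$ when $n=2,6$. So (\ref{modp}) vanishes in all four cases, and
$W(g/p)\in\bbbz_p[[p^2w]]$. Take $w_k=g/p$ and $w_j=w^j$ for $j\ne k$. In this basis row
$k$ of $W$ is divisible by $p^{2k+1}$ and every other row $i$ by $p^{2i}$. Modulo $p$ the
polynomial $g$ vanishes at $x=0,\ldots,h$, and $p$ divides $A_n$ for $n$ in the other
residue classes. Hence $\ell_0(w_k)\in\bbbz_p$. For $j\ge1$ we have
$\ell_j(w_k)\in p^{dj-1}\bbbz_p\subset p^{bj}\bbbz_p$, because $d>b$. So Lemma
\ref{cramer} applies again.
\end{proof}

\section{Sharpness}\label{sharp}

\begin{proposition}\label{optimal}
Let $\epsilon=\pm1$ satisfy {\rm(\ref{sign})}.
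\begin{itemize}
\item[(i)] If $p^N>2s$ and $(p-1)p^N$ divides $d$, then $\sum_{i=0}^sv_iF_{p^{s-i}}$ has
$p$-adic order exactly $s(s+1)$.
\item[(ii)] If $a=1/2$, $p=5$ and $d\is12\pmod{20}$, then $F_{p^s}-fF_{p^{s-1}}$ has
order exactly $2s$ for all $s\ge1$.
\item[(iii)] If $a=1/2$, $p=5$, $d=8$ and $\epsilon=1$, then $F_{p^2}+v_1F_p+v_2$ has
order $6$, whereas the exponents of Theorem \ref{refined} would give at least $7$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $m=1$ and $w_j=w^j$ in the proof of Lemma \ref{cramer}. Then $\ell_0(w^j)=0$ for
$j\ge1$, so $N_0$ is the Fredholm determinant of $(p^{2i}M_{ij})_{i,j\ge1}$. If $2s<d$,
then $Q$ and the $N_j$ with $j\ge1$ do not affect the coefficient of $T^s$ in
(\ref{generating}) modulo $p^{s(s+1)+1}$. Hence
\begin{equation}\label{leading}
\sum_{i=0}^sv_iF_{p^{s-i}}\is(-1)^sp^{s(s+1)}\det(M_{ij})_{1\le i,j\le s}
\pmod{p^{s(s+1)+1}}.
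\end{equation}

In case (i) we work in $\bbbf_p[[X]]$ modulo $X^{2s+1}$. There $\kappa_t^d=1$ for
$0\le t\le h$, and $\kappa_t^d=0$ for the other $t$. So $Ww^j$ reduces to
$\sum_{t=0}^h\delta^tw(X+t)^j$. This polynomial has degree $2j$ and leading coefficient
$h+1$ or $1$, which is nonzero. By (\ref{matrix}) the matrix in (\ref{leading}) is
triangular and invertible modulo $p$.

In case (ii) Lemma \ref{kernel}(iii) shows that $\kappa_0^d,\kappa_1^d,\kappa_2^d$ reduce
to $1-2X+2X^2$, $1+2X^2$, $1+2X+2X^2$ in $\bbbf_5[[X]]$ modulo $X^3$. The other
$\kappa_t^d$ reduce to $0$. This gives
$$W1\is(2+\epsilon)(1+2X^2),\qquad Ww\is-\epsilon(1+X^2).$$
So $F_p$ is a unit, $f\is M_{00}\is2+\epsilon$ and $M_{11}\is-\epsilon$ modulo $p$. By
(\ref{PVQ}),
$$v_2\is p^2(M_{00}M_{11}-M_{01}M_{10})\is\epsilon fp^2\pmod{p^3}.$$
Put $z=p^2T$ and work in $\bbbz_p[[z]]$ modulo $p$. By Theorem \ref{main} and
(\ref{leading}) we have $V\sum F_{p^s}T^s\is1+\epsilon z$. The formula for the
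coefficients of $B_1$ in Lemma \ref{hensel} gives $V/(1-fT)\is1-\epsilon z$. Division
yields $F_{p^s}-fF_{p^{s-1}}\is2\epsilon^sp^{2s}\pmod{p^{2s+1}}$.

In case (iii) we have $e=4$. By (\ref{powersum}) the sum in (\ref{modp}) equals
$-1+2(X^5-X)^2$ for $g=w$ and $(X^5-X)^2$ for $g=w^2+w$. So $Ww$ and $W(w^2+w)$ reduce to
$-1+2X^2+X^4$ and $X^2$ modulo $X^6$. The determinant in (\ref{leading}) with $s=2$ is
therefore $-1$ modulo $5$.
\end{proof}

\section{Hypergeometric motives}
Let $a=1/2$ and $\epsilon=(-1)^d$. Roberts and Rodriguez Villegas \cite[\S9]{RRV2}
describe a splitting of the hypergeometric motive at this point into two summands of
roughly equal rank. One should think of $V$ as the Euler factor of the summand that
carries the unit root, and of the exponents $c_j<d$ as its successive Hodge levels. In
this picture the principle of \cite{RRV1} concerns $c_1$, while Theorem \ref{main} makes
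use of all levels. Our proofs do not depend on this interpretation.

When $d$ is even, a factorization of the Euler factor in $\bbbz[T]$ was predicted in
\cite[\S4]{BD}. Theorem \ref{main} provides one. By Lemma \ref{residue} the number
$\lambda=\pm p^{d/2-1}$ is a reciprocal zero of $V$ if $d\is2\pmod4$, and of $Z/V$ if
$d\is0\pmod4$. After its removal the two factors have degrees at most $d/2-1,\ d/2-1$ in
the first case and $d/2,\ d/2-2$ in the second. These bounds are the predicted degrees.

As an example take $p=3$. Then $H_3=-1$, and $H_3^*$ is the real part of
$(-1+\sqrt{-2})^d$. For $d=2,3,4,5,6$ we get
$$\tfrac12(H_3+H_3^*)=-1,\ 2,\ -4,\ -1,\ 11.$$
The value $-4$ is the third coefficient of $\eta(2\tau)^4\eta(4\tau)^4$, the form in
Kilbourn's congruence. For $d=6$ we have $\lambda=-9$, and $11-\lambda=20$ is the third
coefficient of the newform of weight $6$ and level $8$ that occurs in \cite{OSZ}.

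\end{document}
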